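\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\BB{\mathbb{B}}
\def\Q{\mathbf{Q}}
\def\cC{\mathcal{C}}
\def\w{\omega}
\def\bw{\bar\omega}
\def\qa{\boldsymbol{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[A short proof of the genus formula for weighted plane curves]
{Fractional pole orders and a short proof of the genus formula for weighted plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Cogolludo-Agust\'in, Mart\'in-Morales, and Ortigas-Galindo for the genus of a reduced curve in a weighted projective plane. Their $\delta$-invariant of a germ $\{f=0\}$ on a quotient singularity is half the total pole order of $dx/f_y$, provided fractional exponents are allowed. The genus is then found by counting the zeros and poles of one explicit differential on the curve. No degeneration, embedded resolution, or global intersection theory is needed. The expression of the $\delta$-invariant through a $\Q$-resolution also follows from this description.
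\end{abstract}

\maketitle

\section{Introduction}

This note deals with curves in a weighted projective plane $\PP^2_\w$, with pairwise coprime weights $\w=(w_0,w_1,w_2)$. The curves may have arbitrary singularities and may pass through the singular points of the plane.

Cogolludo-Agust\'in, Mart\'in-Morales, and Ortigas-Galindo~\cite{CMO} use the Milnor fiber to attach a rational number $\delta^\w$ to a curve germ on a cyclic quotient singularity. Their main result \cite[Theorem~5.6]{CMO} states that a reduced curve $\cC\subset\PP^2_\w$ of degree $d$ has genus
\begin{equation}\label{eq-intro}
g(\cC)=\frac{d(d-w_0-w_1-w_2)}{2w_0w_1w_2}+1-\sum_{P\in\Sing(\cC)}\delta^\w_P
\end{equation}
(for quasi-smooth curves see \cite{Dolgachev,OW}). They first treat smooth curves, by deforming them into general position and applying the Riemann--Hurwitz formula to a covering $\PP^2\to\PP^2_\w$. They then degenerate smooth curves of degree $dw_0w_1w_2$ to a multiple of $\cC$, count intersection points by the weighted B\'ezout theorem, and compare Euler characteristics piece by piece. One can also reach~\eqref{eq-intro} from the more general adjunction formulas for orbifolds \cite[Theorem~3.1]{Chen} or normal surfaces (\cite{Blache}, cf.~\cite[\S1]{ACM}). Besides those theorems, this takes rational intersection theory, the canonical class of $\PP^2_\w$, and a comparison of their local terms with~$\delta^\w$.

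Our aim is to prove~\eqref{eq-intro} without any of these tools. Locally, $-2\delta^\w$ is the sum of the orders of $dx/f_y$ on the branches of the germ, where $x$ and $y$ are read as Puiseux series (Proposition~\ref{prop-local}). Globally, these forms glue to a single differential after they are raised to a power and multiplied by a power of a binomial. The zeros of the binomial on $\cC$ are counted by a polynomial in one variable (Lemma~\ref{lemma-binomial}), and the degree of the differential gives the formula (Theorem~\ref{thm-main}). Reducible curves and curves containing an axis need no separate treatment. As a by-product we recover the $\Q$-resolution formula \cite[Theorem~4.5]{CMO} in \S\ref{sec-blowup}, which is not used in the proof of~\eqref{eq-intro}.

The model for the argument is the classical count of zeros and poles of $dx/f_y$ on a curve in $\PP^2$ (cf.~\cite{BK,Serre}). Lemma~\ref{lemma-milnor} is well known. Its proof, the Poincar\'e--Hopf theorem for the Hamiltonian field of $f$, follows the idea behind the index of~\cite{GSV}; see also~\cite{BZ}. Fractional orders on the branches of an orbifold curve are used for foliations in \cite[Proposition~3.4]{LPR}, and the form~\eqref{eq-eta} is the usual weighted Poincar\'e residue (cf.~\cite{Dolgachev}). What this note adds is the reading of $\delta^\w$ as a pole order and the reduction of the global step to one binomial.

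The notation and the textbook facts that we use are collected in \S\ref{sec-prelim}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Quotient singularities}
\mbox{}

\noindent
Let $\qa_n$ be the group of $n$-th roots of unity and let $a,b$ be prime to $n$. The action $\xi\cdot(x,y)=(\xi^ax,\xi^by)$ on $\CC^2$ is free outside the origin, and its quotient is denoted by $X(n;a,b)$. A smooth point corresponds to $n=1$. An \emph{equation} of a reduced curve germ $C\subset(X(n;a,b),[0])$ is a reduced $f\in\CC\{x,y\}$ defining the preimage of $C$. Each element of $\qa_n$ multiplies $f$ by a unit.

We write $(f\cdot h)_0$ for the ordinary intersection multiplicity in $(\CC^2,0)$. It is symmetric, and for reduced $f$ it is the sum of the orders of $h$ on the branches of $\{f=0\}$. Branches are always identified with their normalizations.

\subsection{Weighted projective plane}\label{sec-wpp}
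\mbox{}

\noindent
Let $w_0,w_1,w_2$ be pairwise coprime positive integers, and put $\bw=w_0w_1w_2$ and $|\w|=w_0+w_1+w_2$. The plane $\PP^2_\w$ is the quotient of $\CC^3\setminus\{0\}$ by the $\CC^*$-action $\lambda\cdot X=(\lambda^{w_0}X_0,\lambda^{w_1}X_1,\lambda^{w_2}X_2)$. Its vertices are $P_0=[1:0:0]$, $P_1=[0:1:0]$, and $P_2=[0:0:1]$.

On the \emph{chart} $A_i=\{X_i=1\}\subset\CC^3$ we use the coordinates $(x,y)=(X_{i+1},X_{i+2})$, with indices modulo $3$. The projection of $A_i$ identifies $\{X_i\neq0\}\subset\PP^2_\w$ with $X(w_i;w_{i+1},w_{i+2})$. Thus, if $\tilde P\in A_i$ lies over $P$, then $(\PP^2_\w,P)$ is the quotient of $(A_i,\tilde P)$ by a group of order $n_P$, where $n_{P_i}=w_i$ and $n_P=1$ away from the vertices. Two choices of $(A_i,\tilde P)$ differ by a local isomorphism $X\mapsto\lambda(X)\cdot X$, which multiplies weighted homogeneous polynomials by units.

Let $\cC=\{F=0\}$, where $F$ is reduced and weighted homogeneous of degree $d$. The map $\CC^*\times A_i\to\CC^3$, $(\lambda,X)\mapsto\lambda\cdot X$, is a local isomorphism and pulls $F$ back to $\lambda^df$, with $f=F|_{A_i}$. Hence $f$ is reduced and is a local equation of $\cC$. As in~\cite{CMO}, the finite set $\Sing(\cC)$ consists of the points of $\cC$ that are vertices or at which $dF$ vanishes.

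\subsection{Differentials on Riemann surfaces}
\mbox{}

\noindent
Let $S$ be a compact Riemann surface with smooth boundary, not necessarily connected. Let $\alpha$ be a meromorphic $1$-form on $S$ with finitely many zeros and poles, none of them on $\partial S$. Parametrize each boundary circle by a regular, positively oriented loop $\sigma$, and let $W(\alpha,\partial S)$ be the sum of the winding numbers of the loops $\alpha(\sigma')$ in $\CC^*$. The Poincar\'e--Hopf theorem for the vector field dual to $\alpha$ reads
\begin{equation}\label{eq-PH}
\chi(S)+\sum_{Q\in S}\ord_Q\alpha=W(\alpha,\partial S).
\end{equation}

If $\partial S=\emptyset$, define $g(S)$ by $\chi(S)=2-2g(S)$. A meromorphic $m$-differential $\Theta$ is given locally by $\psi(t)\,(dt)^m$ with $\psi$ meromorphic. If $\Theta$ does not vanish identically on any component, then
\begin{equation}\label{eq-degree}
\sum_{Q\in S}\ord_Q\Theta=m\,(2g(S)-2).
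\end{equation}

\section{Milnor fibers and the residue form}\label{sec-milnor}

Let $f\in\CC\{x,y\}$ be reduced, with $f(0)=0$. Take a Milnor ball $\BB$ for $f$ (see~\cite{Milnor}) and put $M_\varepsilon=\{f=\varepsilon\}\cap\BB$. Thus $\BB$ is a small closed ball, $df$ has no zeros in $\BB\setminus\{0\}$, the curve $\{f=0\}$ is transversal to $\partial\BB$, and the normalization of $M_0$ consists of one closed disk for each branch. The \emph{Milnor fiber} of $f$ is $M=M_\varepsilon$, for small $\varepsilon\neq0$.

If $f$ is an equation of $C\subset X(n;a,b)$, the orbifold Euler characteristic of the Milnor fiber of $C$ in \cite[\S3]{CMO} is $\chi(M)/n$. So \cite[Definition~4.3]{CMO} takes the following form.

\begin{dfn}\label{def-delta}
Let $r^\w$ be the number of branches of $C$ in $X(n;a,b)$. The invariant $\delta^\w=\delta^\w(C)$ is given by
$$
r^\w-2\delta^\w=\frac{\chi(M)}{n}.
$$
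\end{dfn}

It vanishes for a smooth germ at a smooth point, since $M$ is then a disk.

On every level curve of $f$ one has $f_x\,dx+f_y\,dy=0$. Hence
$$
\eta_f:=\frac{dx}{f_y}=-\frac{dy}{f_x}
$$
is a holomorphic $1$-form on $M_\varepsilon\setminus\{0\}$, each expression being used where its denominator is nonzero. It has no zeros, because $x$ is a coordinate on the curve where $f_y\neq0$, and $y$ is one where $f_x\neq 0$.

\begin{lemma}\label{lemma-milnor}
One has $\chi(M)=\sum_\Gamma(\ord_\Gamma\eta_f+1)$, where $\Gamma$ runs over the branches of $\{f=0\}$ in $(\CC^2,0)$.
\end{lemma}

\begin{proof}
By transversality, $\partial M_\varepsilon$ varies smoothly for $\varepsilon$ near $0$, so the integer $W(\eta_f,\partial M_\varepsilon)$ is constant. For $\varepsilon\neq0$ it equals $\chi(M)$ by~\eqref{eq-PH}. For $\varepsilon=0$ it equals $\sum_\Gamma(1+\ord_\Gamma\eta_f)$, by~\eqref{eq-PH} applied to the disks that normalize $M_0$.
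\end{proof}

\section{Local invariants as orders on branches}\label{sec-delta}

\subsection{The $\delta^\w$ invariant as a pole order}
\mbox{}

\noindent
Let $C\subset X(n;a,b)$ be a reduced germ with equation $f$, and let $\gamma$ be a branch of $C$ with local parameter $t$. The branches $\Gamma$ of $\{f=0\}$ over $\gamma$, called its \emph{lifts}, form one $\qa_n$-orbit. They therefore cover $\gamma$ with a common degree $k$. There are $n/k$ of them, since the action is free outside the origin.

On a lift $\Gamma$ we can take $\tau=t^{1/k}$ as a parameter. A meromorphic function or $m$-differential on $\Gamma$ is then written as $\psi(t)$ or $\psi(t)(dt)^m$, with $\psi$ a Puiseux series. Its \emph{order} $\ord_\gamma$ is the lowest exponent of $t$ in $\psi$. This rational number is additive in products, and it is the usual order for anything pulled back from $\gamma$. Since $dt/t=k\,d\tau/\tau$, a function $h$ and a $1$-form $\alpha$ satisfy
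\begin{equation}\label{eq-orders}
\ord_\Gamma h=k\ord_\gamma h,\qquad \ord_\Gamma\alpha+1=k\,(\ord_\gamma\alpha+1).
\end{equation}

The order does not depend on the lift if $\qa_n$ multiplies the function or form by units. This is the case for $\eta_f$: if $\xi^*f=\rho f$, then $\xi^*\eta_f=\xi^{a+b}\rho^{-1}\eta_f$ on $\{f=0\}$.

\begin{prop}\label{prop-local}
Let $h\in\CC\{x,y\}$ be prime to $f$, with orders independent of the lifts. Then, summing over the branches $\gamma$ of $C$,
$$
\sum_\gamma\ord_\gamma h=\frac{(f\cdot h)_0}{n},
\qquad
\sum_\gamma\ord_\gamma\eta_f=-2\delta^\w.
$$
\end{prop}

\begin{proof}
Add~\eqref{eq-orders} over the $n/k$ lifts of $\gamma$, and then over all $\gamma$. For $h$ this gives $(f\cdot h)_0=n\sum_\gamma\ord_\gamma h$. For $\eta_f$ it gives $\chi(M)=n\big(r^\w+\sum_\gamma\ord_\gamma\eta_f\big)$ by Lemma~\ref{lemma-milnor}. Now compare with Definition~\ref{def-delta}.
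\end{proof}

\subsection{Weighted blow-ups and $\Q$-resolutions}\label{sec-blowup}
\mbox{}

\noindent
This subsection is not needed for the genus formula. Let $p,q$ be coprime positive integers and put $e=\gcd(n,pb-qa)$. The $(p,q)$-blow-up of $X(n;a,b)$ is covered by two charts, each a quotient of $\CC^2$ by a cyclic group acting diagonally, and freely outside the origin (see \cite{AMO} or \cite[\S1]{ACM}). In coordinates $(u,v)$ on these charts the exceptional divisor is $E=\{u=0\}$, and the blow-up map is
$$
(x,y)=(s^p,s^qv),\quad\text{respectively}\quad(x,y)=(s^pv,s^q),\qquad\text{where } s^e=u.
$$
After multiplying $f$ by a unit we may assume that $\qa_n$ multiplies it by constants. If $\nu$ is the least value of $pi+qj$ on the monomials $x^iy^j$ of $f$, then in each chart $f=s^\nu\hat f(u,v)$, where $\hat f$ is an equation of the strict transform $\widehat C$.

\begin{cor}\label{cor-blowup}
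With this notation,
$$
\delta^\w(C)=\frac{\nu(\nu-p-q+e)}{2npq}+\sum_{Q\in E\cap\widehat C}\delta^\w_Q(\widehat C).
$$
\end{cor}

\begin{proof}
The branches of $\widehat C$ at points of $E$ are identified with the branches $\gamma$ of $C$. In the first chart $dx=\frac pe s^{p-e}du$ and $f_y=s^{\nu-q}\hat f_v$. Hence, along a branch,
$$
\eta_f=\tfrac pe\,s^{\,p+q-e-\nu}\,\eta_{\hat f}.
$$
In the second chart $\eta_f=-dy/f_x$ gives the same identity with constant $-q/e$. By Proposition~\ref{prop-local}, it remains to show that $\sum_\gamma\ord_\gamma s=\nu/(npq)$.

In both charts $pq\ord_\gamma s=\min(\ord_\gamma x^q,\ord_\gamma y^p)$. For all but finitely many $c\in\CC^*$, this is the order $\ord_\gamma$ of $h=y^p-c^px^q$ on every lift of every $\gamma$, and moreover $(f\cdot h)_0=\ord_z f(z^p,cz^q)=\nu$. The first formula of Proposition~\ref{prop-local} ends the proof.
\end{proof}

Apply Corollary~\ref{cor-blowup} along a sequence of weighted blow-ups after which the strict transform is smooth and avoids the singular points of the surface. The last invariants vanish, so $\delta^\w(C)$ is the sum of the terms $\nu(\nu-p-q+e)/(2npq)$ over all the centers. This is \cite[Theorem~4.5]{CMO}.

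\section{The genus of a weighted projective curve}\label{sec-genus}

Let $\cC=\{F=0\}\subset\PP^2_\w$ be a reduced curve of degree $d>0$, and let $S$ be its normalization. The points of $S$ are the branches of $\cC$. We put $g(\cC):=g(S)=1-\chi(S)/2$. This is the geometric genus if $\cC$ is irreducible, and it is the convention used in the proof of \cite[Theorem~5.6]{CMO} in general.

Fix $c\in\CC^*$ such that the polynomial $\varphi(z):=F(z,1,c)$ is not identically zero, and consider the binomial
$$
H:=X_2^{w_1}-c^{w_1}X_1^{w_2},\qquad\text{of degree } m:=w_1w_2.
$$
For each $P\in\PP^2_\w$ choose a point $\tilde P\in A_i$ over it, and let $f,h$ be the restrictions of $F,H$ to $A_i$. By \S\ref{sec-wpp}, the number $I_P:=(f\cdot h)_{\tilde P}/n_P$ does not depend on this choice. It is zero unless $F$ and $H$ both vanish at $P$.

\begin{lemma}\label{lemma-binomial}
One has $\sum_P I_P=d/w_0$. In particular, $H$ does not vanish identically on any component of $\cC$.
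\end{lemma}

\begin{proof}
The curve $\{H=0\}$ meets $\{X_1=0\}$ only at $P_0$. In $A_1$ it consists of the $w_1$ reduced lines $X_2=\xi c$, $\xi\in\qa_{w_1}$. The group $\qa_{w_1}$ permutes them simply transitively, because $\gcd(w_1,w_2)=1$. So each point $P\neq P_0$ of $\{H=0\}$ has exactly one representative $(z,1,c)$. Here $n_P=1$, and $I_P$ is the multiplicity of $z$ as a root of $\varphi$. These points contribute $\deg\varphi$ in total.

In $A_0$, the germ of $\{h=0\}$ at the origin is a single reduced branch, with normalization $s\mapsto(s^{w_1},cs^{w_2})$. By homogeneity,
$$
F(1,s^{w_1},cs^{w_2})=s^d\,\varphi(s^{-w_0}),
$$
which has order $d-w_0\deg\varphi$ at $s=0$. Hence $I_{P_0}=d/w_0-\deg\varphi$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.6]{CMO}}]\label{thm-main}
Every reduced curve $\cC\subset\PP^2_\w$ of degree $d>0$ satisfies
$$
g(\cC)=\frac{d(d-|\w|)}{2\bw}+1-\sum_{P\in\Sing(\cC)}\delta^\w_P.
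$$
\end{thm}

\begin{proof}
Let $Z\subset\CC^3\setminus\{0\}$ be the preimage of $\cC\setminus\Sing(\cC)$. It is a smooth surface on which $\CC^*$ acts freely, and the vector $R=(w_0X_0,w_1X_1,w_2X_2)$ spans the tangent lines to the orbits. If $V$ is tangent to $Z$, then $R$ and $V$ lie in $\ker dF$, so their cross product is a multiple of the gradient: $R\times V=\eta(V)\,\nabla F$. This defines a holomorphic $1$-form $\eta$ on $Z$, and
\begin{equation}\label{eq-eta}
\eta=\frac{w_jX_j\,dX_{j+1}-w_{j+1}X_{j+1}\,dX_j}{\partial F/\partial X_{j+2}}
\end{equation}
for each $j$, wherever the denominator is nonzero. From~\eqref{eq-eta} one reads
$$
\eta(R)=0,\qquad \lambda^*\eta=\lambda^{|\w|-d}\,\eta,\qquad \eta|_{Z\cap A_i}=w_i\,\eta_f,
$$
taking $j=i$ or $j=i-1$ for the last identity.

Since $H$ has degree $m$, the first two identities show that
$$
\Theta:=H^{\,d-|\w|}\,\eta^{m}
$$
descends to a meromorphic $m$-differential on $\cC\setminus\Sing(\cC)$. By the third, its pull-back to a lift of any branch of $\cC$ is $w_i^m\,h^{d-|\w|}\,\eta_f^m$, which is meromorphic and not identically zero. Hence $\Theta$ is meromorphic on all of $S$ and nonzero on each component. By Proposition~\ref{prop-local}, its orders on the branches at a point $P\in\cC$ add up to
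$$
(d-|\w|)\,I_P-2m\,\delta^\w_P.
$$
Summing over $P$, and using~\eqref{eq-degree} and Lemma~\ref{lemma-binomial}, we obtain
$$
m\,(2g(\cC)-2)=(d-|\w|)\,\frac{d}{w_0}-2m\sum_{P\in\Sing(\cC)}\delta^\w_P.
$$
Since $mw_0=\bw$, division by $2m$ gives the formula.
\end{proof}

\begin{exam}
Suppose that $\cC$ is quasi-smooth, so that $\{f=0\}$ is smooth in every chart. At a vertex $P_i\in\cC$ there is one branch, with a single lift, and $\eta_f$ is a unit times $d(t^{1/w_i})$. Thus $2\delta^\w_{P_i}=1-1/w_i$, and
$$
g(\cC)=\frac{d(d-|\w|)}{2\bw}+1-\sum_{P_i\in\cC}\frac{w_i-1}{2w_i}.
$$
For $\{X_0X_1=X_2\}\subset\PP^2_{(2,3,5)}$ this gives $\frac7{12}-\frac14-\frac13=0$.
\end{exam}

\begin{exam}
The curve $\cC=\{X_0X_1X_2+(X_0^3-X_1^2)^2=0\}\subset\PP^2_{(2,3,7)}$ is treated in \cite[Example~5.9]{CMO} by a weighted blow-up. Here $\Sing(\cC)=\{P_2\}$, and $f=xy+(x^3-y^2)^2$ has a node whose two branches are both preserved by $\qa_7$. On each of them $\eta_f$ is a unit times $d\tau/\tau=dt/(7t)$, so $\delta^\w_{P_2}=1$. Since $d=|\w|=12$, Theorem~\ref{thm-main} gives $g(\cC)=0$. In this case $\eta$ itself descends to $S$, where it has two simple poles and no zeros.
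\end{exam}

\end{document}
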